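\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\Norms}{\mathcal N}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ultrapowers and the uniform Mazur intersection property]{Generic extremal structure of ultrapowers and the uniform Mazur intersection property}
\author{Claude}
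\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for a generic equivalent norm on any infinite-dimensional separable Banach space $X$, both the strongly exposed points of the unit ball and the points of Fr\'echet smoothness are dense in the unit sphere of every ultrapower of $X$. We also prove that a generic norm on a space which is reflexive or has separable dual has the uniform Mazur intersection property of Whitfield and Zizler. This gives a negative answer to the long-standing question of whether that property implies superreflexivity. In fact, a separable space can be renormed to have the property if and only if its dual is separable, and every Banach space is isometric to a $1$-complemented subspace of a space which has it. The main tool is a construction of $\eps$-nets of the unit sphere that are almost biorthogonal systems.
\end{abstract}

\maketitle

\section{Introduction}

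Passing from a Banach space $X$ to an ultrapower $X_\U$ usually turns a geometric property into its uniform counterpart, and uniform properties tend to have strong isomorphic consequences. Rotundity is the standard example. If $\U$ is a free ultrafilter on $\N$, then all points of the unit sphere of $X_\U$ are extreme exactly when $X$ is uniformly convex, and $X$ admits such a norm exactly when it is superreflexive \cite{Enflo}.

The individual extreme points of ultrapowers were studied by Talponen \cite{Talponen} and, systematically, by Garc\'ia-Lirola, Grelier and Rueda Zoca \cite{GGR}. The latter paper shows that uniformly denting and uniformly strongly exposed families in $X$ produce denting and strongly exposed points in $X_\U$. It also shows that the ball of $X_\U$ may have no extreme points even if $X$ is strictly convex. Later work has explored this poor side of the picture through diameter two properties of ultrapowers \cite{MR,RZ1,RZ2}. On the other side, one would like to know how rich the extremal structure of $X_\U$ can be when $X$ is not superreflexive. For instance, can the strongly exposed points be dense in its unit sphere?

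A dual form of this question is much older. A Banach space has the \textit{Mazur intersection property} (MIP) if every bounded closed convex set is an intersection of closed balls. By a theorem of Giles, Gregory and Sims \cite{GGS}, this happens if and only if the weak$^*$ denting points of the dual ball are dense in the dual sphere. In 1987, Whitfield and Zizler \cite{WZ} introduced the \textit{uniform Mazur intersection property} (UMIP), which requires a bound on the radii of the balls involved (see Definition~\ref{def:umip}). Uniformly smooth spaces have the UMIP, and it has been a long-standing problem whether, conversely, a space with the UMIP must admit an equivalent uniformly convex norm. Bandyopadhyay, Ganesh and Gothwal \cite{BGG} described the UMIP in terms of semidenting points, and Bandyopadhyay and Gothwal \cite{BG} showed that a slightly stronger condition makes the dual uniformly convex. We know of no earlier solution of the problem.

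The aim of this paper is to settle both questions. We show that superreflexivity plays no role in them: the uniform properties hold for a generic equivalent norm, in the sense of Baire category, under the standard hypotheses for their non-uniform versions. Those non-uniform results are the closest predecessors of ours. Jim\'enez Sevilla and Moreno \cite{JM} proved that $X$ can be renormed to have the MIP if $X^*$ has a fundamental biorthogonal system with coefficient functionals in $X$, and that every Banach space embeds in a space with the MIP. Moreno \cite{Moreno} obtained norms with dense denting points from fundamental biorthogonal systems, and Georgiev \cite{Georgiev} proved that the norms with the MIP are residual as soon as there is one.

The paper is organised as follows. Section~\ref{sec:notation} fixes the notation, introduces two upper semicontinuous functions on the space of equivalent norms, and collects the facts about biorthogonal systems that we need.

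Section~\ref{sec:main} contains the construction. Theorem~\ref{thm:net} shows, in particular, that the unit sphere of every infinite-dimensional separable space has an $\eps$-net whose points are separated from one another by bounded functionals, with a margin that does not depend on the point. Marking the points of a dense set with the vectors of a biorthogonal system is an idea that goes back to Partington \cite{Partington}, Schachermayer \cite{Schachermayer}, and Godun and Troyanski \cite{GT}. The difficulty here is that the marks have to be small, so they are masked by the coordinates of the other points of the net. We overcome it by recording the position of each mark in a chain of decreasing peaks of fixed length, which is read by a weighted sum similar to the one in Day's norm \cite{Day}. A category argument in the manner of \cite{FZZ} then gives Theorem~\ref{thm:ultra}: \textit{for a generic norm on a separable space, the strongly exposed points and the points of Fr\'echet smoothness are dense in the unit sphere of every ultrapower}. The same holds for every space with a fundamental biorthogonal system.

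Section~\ref{sec:mazur} is devoted to intersections of balls. Theorem~\ref{thm:umip} shows that \textit{a generic norm has the UMIP} under the hypothesis of Jim\'enez Sevilla and Moreno, and hence on every reflexive space and on every space with separable dual, such as $c_0$. It follows that \textit{a separable space admits a norm with the UMIP if and only if its dual is separable} (Corollary~\ref{cor:separable}). We also prove that \textit{every Banach space is isometric to a $1$-complemented subspace of a space with the UMIP} (Theorem~\ref{thm:embedding}). Finally, Theorem~\ref{thm:ultramip} identifies the condition that does force superreflexivity, namely the MIP of the ultrapower itself.

\section{Notation and auxiliary results}\label{sec:notation}

\subsection{Banach spaces and ultrapowers}

All spaces are real, and $X$ denotes an infinite-dimensional Banach space. We write $B_X$, $S_X$ and $\dens X$ for its closed unit ball, unit sphere and density character. A set $V\subset X$ is an \textit{$\eps$-net of $S_X$} if every point of $S_X$ is within distance $\eps$ of some point of $V$. We do not require that $V\subset S_X$.

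If $\U$ is a free ultrafilter on a set $I$, the ultrapower $X_\U$ consists of the classes $(x_i)_\U$ of bounded families in $X$, normed by $\|(x_i)_\U\|=\lim_\U\|x_i\|$. Points of its unit ball, respectively unit sphere, have representatives in $B_X$, respectively $S_X$. The ultrafilter is \textit{countably incomplete} if it contains a sequence of sets with empty intersection. The space $(X^*)_\U$ is a closed $1$-norming subspace of $(X_\U)^*$. For countably incomplete $\U$, the two spaces coincide if and only if $X$ is superreflexive \cite[Corollary~7.2]{Heinrich}.

\subsection{Slices and equivalent norms}

We treat a space and its dual at the same time. Throughout the paper,
\[
(Z,Y)\ \text{ stands for either }\ (X,X^*)\ \text{ or }\ (X^*,X),
\]
and $y(z)$ denotes the duality. Each of the spaces $Z$ and $Y$ is $1$-norming for the other.

Let $\Norms(X)$ be the set of equivalent norms on $X$, with the complete metric
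\[
d(p,q)=\sup_{x\neq0}\left|\log\frac{p(x)}{q(x)}\right|.
\]
A property holds for a \textit{generic} norm if it holds on a dense $G_\delta$ subset of $\Norms(X)$. We use the same letter for $p\in\Norms(X)$ and for its dual norm, so that $p$ is defined on both $Z$ and $Y$. If $d(p,q)\leq\eta$, then $e^{-\eta}p\leq q\leq e^\eta p$ on both spaces. The unit ball of $(Z,p)$ is denoted by $B_Z^p$. The sets $B_Z^p$ are exactly the bounded, absolutely convex, $\sigma(Z,Y)$-closed sets which are norm neighbourhoods of $0$ in $Z$.

For $y\in Y\setminus\{0\}$ and $0<\delta<1$ we consider the slice
\[
S_p(y,\delta)=\{z\in B_Z^p: y(z)>(1-\delta)p(y)\}.
\]
It does not change if $y$ is multiplied by a positive number. When the norm is fixed, we write $\|\cdot\|$ for it and drop the subscript.

\begin{defi}
Let $p\in\Norms(X)$.
\begin{enumerate}
\item[(a)] $a_Z(p)$ is the infimum of the numbers $t>0$ for which there is $\delta>0$ with the following property: for every $z\in Z$ with $p(z)=1$ there is $y\in Y\setminus\{0\}$ such that $S_p(y,\delta)\subset z+tB_Z^p$.
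\item[(b)] $b_Z(p)$ is the infimum of the numbers $t>0$ for which there is $\delta>0$ with the following property: for every $y\in Y$ with $p(y)=1$ there is $y'\in Y\setminus\{0\}$ such that $p(y-y')\leq t$ and the $p$-diameter of $S_p(y',\delta)$ is at most $t$.
\end{enumerate}
\end{defi}

Exchanging the roles of $Z$ and $Y$ defines $a_Y$ and $b_Y$. Note that in both conditions $\delta$ is independent of the point.

\begin{lema}\label{lem:usc}
The functions $a_Z$ and $b_Z$ are upper semicontinuous on $\Norms(X)$.
\end{lema}

\begin{proof}
Let $0<\delta<1/2$ and $d(p,q)\leq\eta\leq\delta/2$. Since $(1-\delta)e^{-2\eta}\geq1-2\delta$, we have
\[
e^{-\eta}S_q(y,\delta)\subset S_p(y,2\delta)\qquad\text{for all } y\in Y\setminus\{0\}.
\]
Suppose that $t$ and $2\delta$ satisfy (a) for $p$. Given $z$ with $q(z)=1$, take the element $y$ associated with $z'=z/p(z)$. For $w\in S_q(y,\delta)$ we get
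\[
q(w-z)\leq q(w-e^{-\eta}w)+q(e^{-\eta}w-z')+q(z'-z)\leq e^\eta t+2(e^\eta-1).
\]
Hence $a_Z(q)\leq e^\eta t+2(e^\eta-1)$.

Suppose now that $t$ and $2\delta$ satisfy (b) for $p$. Given $y$ with $q(y)=1$, take the element $y'$ associated with $y/p(y)$. Then $q(y-y')\leq e^\eta t+e^\eta-1$, and the $q$-diameter of $S_q(y',\delta)$ is at most $e^{2\eta}t$. Hence $b_Z(q)\leq e^{2\eta}t+e^\eta-1$. Letting $\eta\to0$ proves both assertions.
\end{proof}

Following Lindenstrauss \cite{Lindenstrauss}, we say that $V\subset S_Z$ is \textit{uniformly strongly exposed by $Y$} if there are $y_v\in S_Y$, $v\in V$, such that $y_v(v)=1$ and $\sup_{v\in V}\diam S(y_v,\delta)\to0$ as $\delta\to0$.

\begin{lema}\label{lem:exposed}
Assume that the norm of $X$ satisfies $b_Z=0$.
\begin{enumerate}
\item[(a)] For every $\eta\in(0,1)$ there are positive numbers $(\delta_k)_{k\in\N}$ such that every $y\in S_Y$ is within distance $\eta$ of some $y'\in S_Y$ satisfying $\diam S(y',\delta_k)\leq2^{-k}$ for all $k$.
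\item[(b)] If also $a_Z=0$, then for every $\eps>0$ there is an $\eps$-net $V\subset S_Z$ of $S_Z$ which is uniformly strongly exposed by $Y$.
\end{enumerate}
\end{lema}

\begin{proof}
We use that $S(y',\delta)\subset S(y,2\delta)$ whenever $y,y'\in S_Y$ and $\|y-y'\|\leq\delta<1/2$.

(a) In the definition of $b_Z=0$ we may take $y'\in S_Y$, because normalising $y'$ at most doubles $\|y-y'\|$. Put $t_1=\eta/2$. Given $t_k$, choose $\delta_k\in(0,1/2)$ such that every element of $S_Y$ is within $t_k$ of an element of $S_Y$ whose slice of depth $2\delta_k$ has diameter at most $t_k$. Then put $t_{k+1}=\min\{t_k,\delta_k\}/2$.

Starting from $y_0=y$, we obtain $y_k\in S_Y$ with $\|y_k-y_{k-1}\|\leq t_k$ and $\diam S(y_k,2\delta_k)\leq t_k\leq2^{-k}$. The sequence converges to some $y'\in S_Y$ with $\|y'-y\|\leq\eta$ and $\|y'-y_k\|\leq2t_{k+1}\leq\delta_k$. Thus $S(y',\delta_k)\subset S(y_k,2\delta_k)$ for all $k$.

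(b) Choose $\eta\in(0,1/2)$ such that for every $z\in S_Z$ there is $y\in S_Y$ with $S(y,2\eta)\subset z+\eps B_Z$. Let $y'$ be given by (a). The diameters of the slices defined by $y'$ tend to $0$, so by completeness there is $v\in S_Z$ with $y'(v)=1$. Since $v\in S(y',\eta)\subset S(y,2\eta)$, we have $\|v-z\|\leq\eps$. The numbers $\delta_k$ do not depend on $z$, so the points $v$ obtained in this way form the required set.
\end{proof}

\subsection{Biorthogonal systems}

A family $(e_\gamma,f_\gamma)_{\gamma\in\Gamma}$ in $Z\times Y$ is \textit{biorthogonal} if $f_\gamma(e_\gamma)=1$ and $f_{\gamma'}(e_\gamma)=0$ for $\gamma'\neq\gamma$. It is \textit{fundamental} if the vectors $e_\gamma$ span a dense subspace of $Z$. Our construction uses the following type of system.

\begin{defi}
A \textit{coding system} for $(Z,Y)$ is a biorthogonal family $(e_\gamma,f_\gamma)_{\gamma\in\Gamma}$ in $Z\times S_Y$ such that $|\Gamma|\geq\dens Z$, $\sup_\gamma\|e_\gamma\|<\infty$, and $(f_\gamma(z))_{\gamma}\in c_0(\Gamma)$ for every $z\in Z$.
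\end{defi}

After rescaling its elements, a coding system remains one for any equivalent norm.

\begin{lema}\label{lem:coding}
The pair $(Z,Y)$ has a coding system in each of the following cases:
\begin{enumerate}
\item[(a)] $Z$ is separable;
\item[(b)] there is a fundamental biorthogonal system in $Z\times Y$;
\item[(c)] $(Z,Y)=(X^*,X)$, and $X$ contains an isomorphic copy of $c_0(\Gamma)$ or $\ell_s(\Gamma)$, $1<s<\infty$, with $|\Gamma|\geq\dens X^*$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Let $(z_n)$ be dense in $Z$, and suppose that $(e_i,f_i)_{i<n}$ has been chosen. Let $G=\spn\{f_i:i<n\}$, and take a finite set $A\subset B_Z$ such that $\max_A g\geq\|g\|/2$ for all $g\in G$. Choose $f_n\in S_Y$ vanishing on $A$, on $z_1,\dots,z_n$ and on $e_1,\dots,e_{n-1}$. For $g\in G$ we have
\[
\|f_n-g\|\geq\max\{\|g\|/2,\,1-\|g\|\}\geq1/3.
\]
The distance from $f_n$ to $G$ is the norm of the restriction of $f_n$ to $\bigcap_{i<n}\ker f_i$. So this subspace contains a vector $e_n$ with $f_n(e_n)=1$ and $\|e_n\|\leq4$. Clearly $f_n(z)\to0$ for all $z\in Z$.

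(b) By (a) we may assume that $Z$ is not separable. Let $(z_\gamma,f_\gamma)_{\gamma\in\Gamma}$ be a fundamental biorthogonal system with $f_\gamma\in S_Y$. Then $|\Gamma|\geq\dens Z>\aleph_0$, and $(f_\gamma(z))_\gamma\in c_0(\Gamma)$ for all $z$ by density. For each $\gamma$ choose $e_\gamma\in\spn\{z_{\gamma'}:\gamma'\in\Gamma\}$ with $f_\gamma(e_\gamma)=1$ and $\|e_\gamma\|\leq2$. The set $F(\gamma)=\{\gamma'\neq\gamma:f_{\gamma'}(e_\gamma)\neq0\}$ is finite.

By Hajnal's free set theorem \cite{Hajnal}, for any map $F$ from an uncountable set $\Gamma$ to its finite subsets with $\gamma\notin F(\gamma)$, there is $\Gamma'\subset\Gamma$ such that $|\Gamma'|=|\Gamma|$ and $F(\gamma)\cap\Gamma'=\emptyset$ for all $\gamma\in\Gamma'$. Then $(e_\gamma,f_\gamma)_{\gamma\in\Gamma'}$ is a coding system.

(c) Take as $f_\gamma$ the normalised vectors of the canonical basis, and as $e_\gamma$ Hahn--Banach extensions of their coordinate functionals.
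\end{proof}

The next lemma rests on Rosenthal's $\ell_1$ theorem \cite{Rosenthal} and on Schreier unconditionality \cite{Odell}. The latter result states that every normalised weakly null sequence has a subsequence satisfying \eqref{eq:schreier} below with $C=3$.

\begin{lema}\label{lem:schreier}
Let $(e_\gamma,f_\gamma)_{\gamma\in\Gamma}$ be a coding system, and let $\Gamma_0\subset\Gamma$ be infinite. There are $C\geq1$ and a normalised $\sigma(Y,Z)$-null sequence $(g_n)$ in $\spn\{f_\gamma:\gamma\in\Gamma_0\}$ such that
\begin{equation}\label{eq:schreier}
\Big\|\sum_{n\in F}a_ng_n\Big\|\leq C\Big\|\sum_n a_ng_n\Big\|
\end{equation}
whenever $(a_n)$ is finitely supported and $F\subset\N$ satisfies $|F|\leq\min F$.
\end{lema}

\begin{proof}
A sequence of distinct elements $f_\gamma$, $\gamma\in\Gamma_0$, is $\sigma(Y,Z)$-null and uniformly separated. If it has a subsequence equivalent to the basis of $\ell_1$, that subsequence works. Otherwise it has a weakly Cauchy subsequence. The normalised consecutive differences of this subsequence are weakly null, and Schreier unconditionality applies to them.
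\end{proof}

\section{Main results}\label{sec:main}

\subsection{Almost biorthogonal nets}

All our results derive from the following theorem. Its third assertion will only be needed for Theorem~\ref{thm:embedding}.

\begin{thm}\label{thm:net}
Let $(e_\gamma,f_\gamma)_{\gamma\in\Gamma}$ be a coding system for $(Z,Y)$, and let $0<\eps<1$. There are $\rho\in(0,1)$ and a family $(w_\alpha,\varphi_\alpha)_{\alpha\in A}$ in $B_Z\times(1+\eps)B_Y$ such that:
\begin{enumerate}
\item[(i)] $\{w_\alpha:\alpha\in A\}$ is an $\eps$-net of $S_Z$;
\item[(ii)] $\varphi_\alpha(w_\alpha)=1$, and $|\varphi_\beta(w_\alpha)|\leq\rho$ for $\beta\neq\alpha$;
\item[(iii)] $|\varphi_\alpha(z)|\leq\rho$ for all $\alpha\in A$ and all $z\in B_Z\cap\bigcap_\gamma\ker f_\gamma$.
\end{enumerate}
\end{thm}

We need two lemmas. The first one modifies a null sequence so that it displays a chain of peaks, each of which dominates everything after the preceding peak. The chain can end arbitrarily far away, but its length and its margin are fixed in advance.

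\begin{lema}\label{lem:peaks}
For every $\eta\in(0,1)$ there are $L\in\N$ and $\mu\in(0,1)$ with the following property. Given $t\in B_{c_0}$ and $N\in\N$, there are integers $0=n_0<n_1<\dots<n_L$ with $n_L\geq N$, and sequences $\theta$ and $r$ supported in $\{n_1,\dots,n_L\}$, with $0\leq\theta\leq3\eta$ and $\|r\|_1\leq5\eta$, such that $s=t+\theta t+r$ satisfies
\begin{equation}\label{eq:peaks}
|s(n_l)|\geq|s(n)|+\mu\qquad\text{for } 1\leq l\leq L,\ n>n_{l-1},\ n\neq n_l.
\end{equation}
\end{lema}

\begin{proof}
Put $h_j=(1+\eta)^{-j}$ for $j\geq-1$, and let $J\geq1$ be the least integer with $h_J\leq\eta$. We take $L=J+1$ and $\mu=\eta2^{-L}h_J$.

For $-1\leq j<J$ let $\Lambda_j=\{n:|t(n)|>h_{j+1}\}$. These sets are finite and increase with $j$, and $\Lambda_{-1}=\emptyset$. Let $n_1<\dots<n_k$ be the distinct maxima of the non-empty ones, so that $0\leq k\leq J$. Let $j_l$ be the least $j$ with $n_l=\max\Lambda_j$. Then $0\leq j_1<\dots<j_k<J$. The set $\Lambda_{j_l-1}$ contains no integer larger than $n_{l-1}$, and $\Lambda_{J-1}$ contains no integer larger than $n_k$. Therefore
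\[
|t(n_l)|>h_{j_l+1},\qquad |t(n)|\leq h_{j_l}\ \text{ for } n>n_{l-1},\qquad |t(n)|\leq h_J\ \text{ for } n>n_k.
\]
For $1\leq l\leq k$ define $\theta(n_l)$ by $(1+\theta(n_l))|t(n_l)|=h_{j_l-1}$, and let $\theta=0$ elsewhere. Then $0\leq\theta\leq(1+\eta)^2-1\leq3\eta$.

Next choose $n_{k+1}<\dots<n_L$, all larger than $n_k$ and $N$, such that $|t(n)|\leq2^{-L}h_J$ for $n\geq n_{k+1}$. Define $r$ on these integers by
\[
t(n_{k+i})+r(n_{k+i})=2^{1-i}h_{J-1},\qquad 1\leq i\leq L-k,
\]
and let $r=0$ elsewhere. Then $\|r\|_1\leq2h_{J-1}+L2^{-L}h_J\leq5\eta$.

To check \eqref{eq:peaks}, let $n>n_{l-1}$ and $n\neq n_l$. There are three cases.
\begin{itemize}
\item If $l\leq k$, then $|s(n_l)|=h_{j_l-1}$ and $|s(n)|\leq h_{j_l}$. Indeed, this bound holds for the unchanged coordinates, for the later peaks $n_{l'}$ with $l'\leq k$ because $j_{l'}-1\geq j_l$, and for $n_{k+1},\dots,n_L$ because $J-1\geq j_l$. The gap is at least $\eta h_{j_l}$.
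\item If $l=k+1$, then $|s(n_l)|=h_{J-1}$ and $|s(n)|\leq h_J$. The gap is at least $\eta h_J$.
\item If $l=k+i$ with $i\geq2$, then $|s(n_l)|=2^{1-i}h_{J-1}$ and $|s(n)|\leq2^{-i}h_{J-1}$. The gap is at least $2^{-L}h_{J-1}$.
\end{itemize}
In each case the gap is at least $\mu$.
\end{proof}

A \textit{code of length $L$} is a sequence $c=(\sigma_l,n_l)_{l=1}^L$, where $\sigma_l=\pm1$ and $n_1<\dots<n_L$ are positive integers. We call $n_L$ its \textit{last index}, and we write $-c$ for the code with the same integers and opposite signs. The second lemma carries the peaks over to $Z$. It is essential that the size of the perturbation is bounded in terms of $C\eta$ alone, although $L$ is large.

\begin{lema}\label{lem:codes}
Let $(g_n)$ and $C$ be as in Lemma~\ref{lem:schreier}, and let $0<\eta\leq1/(8C)$. There are $L\in\N$, $\delta_1\in(0,1)$ and functionals $\Psi_c\in\spn\{g_n:n\in\N\}$, indexed by the codes of length $L$, such that $\|\Psi_c\|\leq1/2$, $\Psi_{-c}=-\Psi_c$, and the following holds. For every $z\in B_Z$ and $N\in\N$ there are $u\in Z$ with $\|u\|\leq8C\eta$ and a code $c$ with last index at least $N$ such that
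\[
\Psi_c(z+u)\geq\Psi_{c'}(z+u)+\delta_1\qquad\text{for every code } c'\neq c.
\]
\end{lema}

\begin{proof}
Take $L$ and $\mu$ from Lemma~\ref{lem:peaks}. After discarding the first $L$ terms of $(g_n)$ and renumbering, we may assume that \eqref{eq:schreier} holds for all $F$ with $|F|\leq L$. Define $T\colon Z\to c_0$ by $Tz=(g_n(z))_n$. Put
\[
\omega=\frac{\mu}{32},\qquad\delta_1=\frac{\omega^L\mu}{4},\qquad\Psi_c=\sum_{l=1}^L\omega^l\sigma_lg_{n_l}\quad\text{for } c=(\sigma_l,n_l)_{l=1}^L.
\]

Given $z$ and $N$, apply Lemma~\ref{lem:peaks} to $t=Tz$, and let $n_l$, $\theta$, $r$ and $s$ be as in that lemma. The sequence $\theta/(3\eta)$ is a convex combination of indicator functions of subsets of $\{n_1,\dots,n_L\}$. Hence, for every finitely supported $(a_n)$, inequality \eqref{eq:schreier} gives
\[
\Big|\sum_na_n\big(\theta(n)t(n)+r(n)\big)\Big|\leq\Big\|\sum_n\theta(n)a_ng_n\Big\|+\|r\|_1\max_n|a_n|\leq8C\eta\Big\|\sum_na_ng_n\Big\|.
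\]
By density, the same bound holds for all $(a_n)\in\ell_1$. Its right-hand side is the supremum of the functional $(a_n)$ on the convex set $T(8C\eta B_Z)$. By the separation theorem in $c_0$, the sequence $\theta t+r$ belongs to the closure of that set. So there is $u\in Z$ with $\|u\|\leq8C\eta$ such that $z'=z+u$ satisfies $\|Tz'-s\|_\infty\leq\mu/4$. In particular, $\|z'\|\leq2$ and
\[
|g_{n_l}(z')|\geq|g_n(z')|+\mu/2\qquad\text{for } 1\leq l\leq L,\ n>n_{l-1},\ n\neq n_l.
\]

Let $\sigma_l$ be the sign of $g_{n_l}(z')$, and let $c=(\sigma_l,n_l)_{l=1}^L$. Consider another code $c'=(\sigma_l',n_l')_{l=1}^L$, and let $l$ be the first position at which $c$ and $c'$ differ. Then $n_l'>n_{l-1}$, and either $n_l'\neq n_l$, or $n_l'=n_l$ and $\sigma_l'=-\sigma_l$. In both cases $\sigma_lg_{n_l}(z')-\sigma_l'g_{n_l'}(z')\geq\mu/2$. Consequently,
\[
\Psi_c(z')-\Psi_{c'}(z')\geq\omega^l\frac\mu2-4\sum_{i>l}\omega^i\geq\omega^l\Big(\frac\mu2-8\omega\Big)\geq\delta_1.\qedhere
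\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Split $\Gamma$ into pairwise disjoint sets $\Gamma_0,\Gamma_1,\Gamma_2,\dots$ of cardinality $|\Gamma|$. Apply Lemma~\ref{lem:schreier} to $\Gamma_0$ to obtain $(g_n)$ and $C$. Put
\[
M=\sup_\gamma\|e_\gamma\|\geq1,\qquad\eta=\frac{\eps}{72CM},
\]
and take $L$, $\delta_1$ and $\Psi_c$ from Lemma~\ref{lem:codes}. Let $(z_\alpha)_{\alpha\in A}$ be dense in $S_Z$, with $|A|=\dens Z$.

\smallskip
\textit{Step 1: marking the points.} For each $\alpha$ there is $N_\alpha\in\N$ such that $|f_\gamma(z_\alpha)|\leq\eta$ whenever $\gamma\in\Gamma_n$ and $n\geq N_\alpha$. Applied to $z_\alpha$ and $N_\alpha$, Lemma~\ref{lem:codes} gives a vector $u_\alpha$ and a code $c_\alpha$ with last index $m_\alpha\geq N_\alpha$. Since $|A|\leq|\Gamma_n|$ for all $n$, we can choose pairwise distinct elements $\gamma_\alpha\in\Gamma_{m_\alpha}$. Define
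\[
v_\alpha=z_\alpha+u_\alpha+27C\eta\,e_{\gamma_\alpha}.
\]
Then $\|v_\alpha-z_\alpha\|\leq35CM\eta\leq1/2$. As $\gamma_\alpha\notin\Gamma_0$, every $\Psi_c$ vanishes at $e_{\gamma_\alpha}$, and so
\begin{equation}\label{eq:level1}
\Psi_{c_\alpha}(v_\alpha)\geq\Psi_c(v_\alpha)+\delta_1\qquad\text{for } c\neq c_\alpha.
\end{equation}
Moreover, $|f_\gamma(z_\alpha+u_\alpha)|\leq9C\eta$ for all $\gamma\in\Gamma_{m_\alpha}$. Hence
\begin{equation}\label{eq:level2}
f_{\gamma_\alpha}(v_\alpha)\geq18C\eta,\qquad|f_\gamma(v_\alpha)|\leq9C\eta\quad\text{for }\gamma\in\Gamma_{m_\alpha}\setminus\{\gamma_\alpha\}.
\end{equation}

\smallskip
\textit{Step 2: reading the marks.} Put $\lambda=\delta_1/8$, $\delta=\lambda\eta$, and $\psi_\alpha=\Psi_{c_\alpha}+\lambda f_{\gamma_\alpha}\in B_Y$. We claim that
\begin{equation}\label{eq:margin}
\psi_\alpha(v_\alpha)\geq|\psi_\beta(v_\alpha)|+\delta\qquad\text{for }\beta\neq\alpha.
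\end{equation}
Let $\sigma=\pm1$, so that $\sigma\psi_\beta=\Psi_{\sigma c_\beta}+\sigma\lambda f_{\gamma_\beta}$. If $\sigma c_\beta\neq c_\alpha$, then \eqref{eq:level1} and $\|v_\alpha\|\leq2$ give
\[
\psi_\alpha(v_\alpha)-\sigma\psi_\beta(v_\alpha)\geq\delta_1-4\lambda\geq\delta.
\]
If $\sigma c_\beta=c_\alpha$, then $m_\beta=m_\alpha$, so $\gamma_\beta\in\Gamma_{m_\alpha}\setminus\{\gamma_\alpha\}$. By \eqref{eq:level2}, the same difference is then at least $9C\eta\lambda\geq\delta$. This proves the claim. In particular, $\psi_\alpha(v_\alpha)\geq\delta$.

\smallskip
\textit{Step 3: normalisation.} Choose $y_\alpha\in S_Y$ with $y_\alpha(v_\alpha)\geq\|v_\alpha\|-\eta\delta/2$. Put $\chi_\alpha=y_\alpha+\eta\psi_\alpha$ and $k_\alpha=\chi_\alpha(v_\alpha)$. Then
\[
\|v_\alpha\|+\eta\psi_\alpha(v_\alpha)-\eta\delta/2\leq k_\alpha\leq4.
\]
Together with \eqref{eq:margin}, this shows that both $\|v_\alpha\|$ and $|\chi_\beta(v_\alpha)|$, for $\beta\neq\alpha$, are at most $k_\alpha-\eta\delta/2$. Both are therefore at most $\rho k_\alpha$, where $\rho=1-\eta\delta/8$. Define
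\[
w_\alpha=\frac{v_\alpha}{\rho k_\alpha},\qquad\varphi_\alpha=\rho\chi_\alpha.
\]
Then $\|w_\alpha\|\leq1$, $\|\varphi_\alpha\|\leq1+\eta$, and (ii) holds. Assertion (iii) holds because $\psi_\alpha$ belongs to the span of the $f_\gamma$.

Finally, $\varphi_\alpha(w_\alpha)=1$ implies $\|w_\alpha\|\geq1-\eta$. Since $w_\alpha$ is a positive multiple of $v_\alpha$, we get $\|w_\alpha-v_\alpha\|\leq\eta+35CM\eta$. Thus $\|w_\alpha-z_\alpha\|\leq71CM\eta<\eps$ for all $\alpha$, and (i) follows from the density of $(z_\alpha)$.
\end{proof}

\subsection{Generic norms}

The family given by Theorem~\ref{thm:net} can be used in two ways: the points $w_\alpha$ can serve as the vertices of a new unit ball, or the functionals $\varphi_\alpha$ can define its faces. Combining the two we obtain the following result.

\begin{thm}\label{thm:generic}
Assume that $(Z,Y)$ has a coding system. Then each of the sets $\{a_Z=0\}$, $\{b_Z=0\}$ and $\{b_Y=0\}$ is a dense $G_\delta$ subset of $\Norms(X)$.
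\end{thm}

The proof needs two lemmas. The first is a standard computation.

\begin{lema}\label{lem:vertices}
Let $0<\rho<1$, and let $(w_\alpha,\varphi_\alpha)_{\alpha\in A}$ be a family in $Z\times Y$ satisfying {\rm(ii)} of Theorem~\ref{thm:net}. Let $D\subset Z$ be an absolutely convex set on which $|\varphi_\alpha|\leq\rho$ for all $\alpha$. Suppose that $q\in\Norms(X)$ and that $B_Z^q$ is the $\sigma(Z,Y)$-closed convex hull of $D\cup\{\pm w_\alpha:\alpha\in A\}$. Then $q(w_\alpha)=q(\varphi_\alpha)=1$ and
\begin{equation}\label{eq:cone}
q(z-w_\alpha)\leq\frac{2}{1-\rho}\,\big(1-\varphi_\alpha(z)\big)\qquad\text{for all } z\in B_Z^q.
\end{equation}
If $D=\{0\}$, then $b_Z(q)=0$.
\end{lema}

\begin{proof}
The first assertion is clear. A point of the convex hull has the form $z=(1-\tau)w_\alpha+\tau z'$, where $0\leq\tau\leq1$, $q(z')\leq1$ and $\varphi_\alpha(z')\leq\rho$. Then $q(z-w_\alpha)\leq2\tau$ and $1-\varphi_\alpha(z)\geq\tau(1-\rho)$, which gives \eqref{eq:cone}. The inequality passes to the closure because $q$ is $\sigma(Z,Y)$-lower semicontinuous.

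Suppose that $D=\{0\}$. Let $0<t<1$ and $\delta=t^2(1-\rho)/12$. Given $y\in Y$ with $q(y)=1$, there is $\alpha$ with $|y(w_\alpha)|>1-\delta$. By symmetry we may assume that $y(w_\alpha)>1-\delta$. The functional $y'=y+t\varphi_\alpha$ satisfies $q(y-y')=t$ and $q(y')\geq1+t-\delta$. For $z\in S_q(y',\delta)$ we have
\[
1+t\varphi_\alpha(z)\geq y'(z)>(1-\delta)(1+t-\delta)\geq1+t-3\delta.
\]
Thus $1-\varphi_\alpha(z)<t(1-\rho)/4$, and $q(z-w_\alpha)\leq t/2$ by \eqref{eq:cone}. So this slice has $q$-diameter at most $t$.
\end{proof}

\begin{lema}\label{lem:approx}
Let $(e_\gamma,f_\gamma)_{\gamma\in\Gamma}$ be a coding system for $(Z,Y)$, let $p\in\Norms(X)$, and let $0<\eps<1/4$.
\begin{enumerate}
\item[(a)] Let $D\subset B_Z^p$ be an absolutely convex set on which every $f_\gamma$ vanishes. There is $q\in\Norms(X)$ such that
\[
D\cup(1-\eps)B_Z^p\subset B_Z^q\subset B_Z^p\qquad\text{and}\qquad a_Z(q)\leq5\eps.
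\]
If $D=\{0\}$, then also $b_Z(q)=0$.
\item[(b)] There is $r\in\Norms(X)$ such that $(1-2\eps)p\leq r\leq(1+\eps)p$ on $Z$ and $b_Y(r)=0$.
\end{enumerate}
\end{lema}

\begin{proof}
Take $\rho$ and $(w_\alpha,\varphi_\alpha)$ from Theorem~\ref{thm:net}, applied to the norm $p$.

(a) Let $B$ be the $\sigma(Z,Y)$-closed convex hull of $D\cup\{\pm w_\alpha:\alpha\in A\}$. Then $B\subset B_Z^p$. Since $\sup_\alpha y(w_\alpha)\geq(1-\eps)p(y)$ for all $y\in Y$, the separation theorem gives $(1-\eps)B_Z^p\subset B$. So $B=B_Z^q$ for some $q\in\Norms(X)$, and Lemma~\ref{lem:vertices} applies.

If $q(z)=1$, then $1-\eps\leq p(z)\leq1$. Approximating $z/p(z)$ by a point of the net, we find $\alpha$ with $p(z-w_\alpha)\leq2\eps$, and hence $q(z-w_\alpha)\leq4\eps$. By \eqref{eq:cone},
\[
S_q\big(\varphi_\alpha,\eps(1-\rho)/2\big)\subset w_\alpha+\eps B_Z^q\subset z+5\eps B_Z^q.
\]
Therefore $a_Z(q)\leq5\eps$.

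(b) Put $r(z)=\sup_\alpha|\varphi_\alpha(z)|$ for $z\in Z$. Then $r\leq(1+\eps)p$. If $p(z)=1$ and $p(z-w_\alpha)\leq\eps$, then $\varphi_\alpha(z)\geq1-\eps(1+\eps)\geq1-2\eps$. Thus $r$ is an equivalent, $\sigma(Z,Y)$-lower semicontinuous norm on $Z$, and it defines an element of $\Norms(X)$. By the bipolar theorem, $B_Y^r$ is the $\sigma(Y,Z)$-closed convex hull of $\{\pm\varphi_\alpha:\alpha\in A\}$. Lemma~\ref{lem:vertices}, applied to the pair $(Y,Z)$ and the family $(\varphi_\alpha,w_\alpha)$, gives $b_Y(r)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For every $n\in\N$, the sets $\{a_Z<1/n\}$, $\{b_Z<1/n\}$ and $\{b_Y<1/n\}$ are open by Lemma~\ref{lem:usc} and dense by Lemma~\ref{lem:approx}. The result follows from Baire's theorem.
\end{proof}

\begin{rema}
Let $(Z,Y)=(X,X^*)$ and $D=\{0\}$. The norms $q$ and $r$ of Lemma~\ref{lem:approx} then have, respectively, property $\alpha$ of \cite{Schachermayer} and property $\beta$ of \cite{Lindenstrauss}, as witnessed by the family $(w_\alpha,\varphi_\alpha)$. So each of these properties is dense in $\Norms(X)$ whenever $X$ is separable or has a fundamental biorthogonal system. This may be compared with the $(3+\eps)$-equivalent norms constructed in \cite{Partington,Schachermayer}.
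\end{rema}

\subsection{Strongly exposed points and smooth points in ultrapowers}

We can now answer the first question of the introduction. Case (b) of Lemma~\ref{lem:coding} covers every space with a Markushevich basis, and so every weakly compactly generated space (see \cite{HMVZ}).

\begin{thm}\label{thm:ultra}
Let $X$ be separable or have a fundamental biorthogonal system. Then a generic equivalent norm on $X$ has the following properties.
\begin{enumerate}
\item[(a)] For every $\eps>0$, the sphere $S_X$ contains a uniformly strongly exposed $\eps$-net.
\item[(b)] For every free ultrafilter $\U$, the points of $B_{X_\U}$ which are strongly exposed by a functional in $(X^*)_\U$ are dense in $S_{X_\U}$.
\item[(c)] For every free ultrafilter $\U$, the points at which the norm of $X_\U$ is Fr\'echet differentiable are dense in $S_{X_\U}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:coding} and Theorem~\ref{thm:generic}, a generic norm satisfies $a_X=b_X=b_{X^*}=0$. Fix such a norm. Assertion (a) is Lemma~\ref{lem:exposed}(b).

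(b) We argue as in \cite[Theorem~3.17]{GGR}. Let $x=(x_i)_\U$ with $x_i\in S_X$, and let $\eps>0$. Take a net $V$ as in (a), with exposing functionals $y_v$, and choose $v_i\in V$ with $\|v_i-x_i\|\leq\eps$. Put $v=(v_i)_\U$ and $y=(y_{v_i})_\U$. Then $\|v-x\|\leq\eps$ and $y(v)=\|y\|=1$. If $z=(z_i)_\U$, with $z_i\in B_X$, satisfies $y(z)>1-\delta$, then $\{i:z_i\in S(y_{v_i},\delta)\}\in\U$. Hence $\|z-v\|\leq\sup_i\diam S(y_{v_i},\delta)$, and this bound tends to $0$ with $\delta$. Thus $y$ strongly exposes $v$.

(c) Let $x=(x_i)_\U$ with $x_i\in S_X$, and let $0<\eta<1$. Apply Lemma~\ref{lem:exposed}(a) to the pair $(X^*,X)$. We get positive numbers $\delta_k$ and points $v_i\in S_X$ such that $\|v_i-x_i\|\leq\eta$ and the slice $\{f\in B_{X^*}:f(v_i)>1-\delta_k\}$ has diameter at most $2^{-k}$, for all $i$ and $k$.

If $h\in X$ and $\|h\|<\delta_k/2$, then functionals $f_\pm\in S_{X^*}$ norming $v_i\pm h$ belong to that slice. Therefore
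\[
\|v_i+h\|+\|v_i-h\|\leq2+(f_+-f_-)(h)\leq2+2^{-k}\|h\|.
\]
Taking limits along $\U$, we see that $v=(v_i)_\U$ satisfies $\|v+h\|+\|v-h\|\leq2+2^{-k}\|h\|$ for all $h\in X_\U$ with $\|h\|<\delta_k/2$. So the norm of $X_\U$ is Fr\'echet differentiable at $v$, and $\|v-x\|\leq\eta$.
\end{proof}

\begin{rema}
If $X$ is not superreflexive and $\U$ is countably incomplete, then $X_\U$ is not strictly convex, whatever the equivalent norm on $X$ (see \cite[Proposition~4.7]{GGR}). So the dense set in (b) cannot be the whole sphere. Theorem~\ref{thm:ultra} also shows that examples such as \cite[Example~3.3]{GGR} are unstable. For instance, for the usual norm of $c_0$ the ball of $(c_0)_\U$ has no extreme points, whereas (b) holds for arbitrarily small perturbations of that norm.
\end{rema}

\section{Extremality and intersections of balls}\label{sec:mazur}

We now apply the previous results to the pair $(X^*,X)$. We begin with the definition of Whitfield and Zizler \cite{WZ}.

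\begin{defi}\label{def:umip}
A Banach space $X$ has the \textit{uniform Mazur intersection property} (UMIP) if for every $\eps>0$ there is $K>0$ with the following property. Whenever a closed convex set $C\subset X$ and a point $x\in X$ satisfy $\diam C\leq1/\eps$ and $\dist(x,C)\geq\eps$, there is a closed ball $B\supset C$ of radius at most $K$ with $\dist(x,B)\geq\eps/2$.
\end{defi}

Clearly the UMIP implies the MIP. The following dual description is known \cite{WZ,BGG}. We prove it in order to keep the paper self-contained.

\begin{prop}\label{prop:dual}
A norm on $X$ has the UMIP if and only if it satisfies $a_{X^*}=0$.
\end{prop}

\begin{proof}
Assume that $a_{X^*}=0$, and let $\eps>0$. Put $R=\eps+1/\eps$ and $t=\eps/(2R)$. Let $\delta\in(0,1)$ correspond to $t$ in the definition of $a_{X^*}$, and put $K=(R+\eps)/\delta$. By translation it suffices to consider a closed convex set $C$ with $\diam C\leq1/\eps$ and $\dist(0,C)\geq\eps$.

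If some $c\in C$ has $\|c\|\geq R$, then the ball of centre $c$ and radius $1/\eps$ works. Otherwise $C\subset RB_X$. Take $f\in S_{X^*}$ with $f\geq\eps$ on $C$, and take $v\in S_X$ such that $\|g-f\|\leq t$ for all $g\in B_{X^*}$ with $g(v)>1-\delta$. Let $c\in C$ and $g\in B_{X^*}$. If $g(v)>1-\delta$, then
\[
g(Kv-c)\leq K-f(c)+tR\leq K-\eps/2.
\]
If $g(v)\leq1-\delta$, then $g(Kv-c)\leq K(1-\delta)+R=K-\eps$. So $C$ is contained in the ball of centre $Kv$ and radius $K-\eps/2$, whose distance to $0$ is $\eps/2$.

Conversely, assume that $X$ has the UMIP. Let $0<\eps<1/2$, take the corresponding $K$, and put $\delta=\eps/(4K+4)$. Given $f\in S_{X^*}$, the set $C=\{c\in B_X:f(c)\geq\eps\}$ is contained in a ball of centre $v$ and radius $r\leq K$ with $\|v\|\geq r+\eps/2$. Note that $\|v\|\leq K+1$.

Let $g\in B_{X^*}$ satisfy $g(v)>(1-\delta)\|v\|$. On $C$ we have $g\geq g(v)-r>0$, and so $|f|<\eps$ on $B_X\cap\ker g$. By the Hahn--Banach theorem, $f=\lambda g+h$ with $\|h\|\leq\eps$. Evaluating at some $c\in C$ with $f(c)>\eps$ shows that $\lambda>0$. Since $|\lambda\|g\|-1|\leq\eps$ and $1-\delta<\|g\|\leq1$, we get $\|f-g\|\leq2\eps+\delta\leq3\eps$. Hence $a_{X^*}\leq3\eps$.
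\end{proof}

\begin{thm}\label{thm:umip}
The norms with the UMIP form a dense $G_\delta$ subset of $\Norms(X)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $X^*$ is separable;
\item[(b)] $X^*$ has a fundamental biorthogonal system whose coefficient functionals belong to $X$;
\item[(c)] $X$ contains an isomorphic copy of $c_0(\Gamma)$ or $\ell_s(\Gamma)$, $1<s<\infty$, with $|\Gamma|\geq\dens X^*$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:coding}, the pair $(X^*,X)$ has a coding system. Now apply Theorem~\ref{thm:generic} and Proposition~\ref{prop:dual}.
\end{proof}

Case (b) includes every space with a shrinking Markushevich basis. In particular, it includes all reflexive spaces and, more generally, all weakly compactly generated Asplund spaces (see \cite[Chapter~6]{HMVZ}). Case (a) applied to $c_0$ shows that the UMIP does not imply reflexivity, and so it does not imply the existence of a uniformly convex renorming. Applied to $(\bigoplus_n\ell_1^n)_{\ell_2}$, it shows that the UMIP does not imply superreflexivity even among reflexive spaces. For separable spaces we obtain a complete description.

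\begin{coro}\label{cor:separable}
Let $X$ be an infinite-dimensional separable Banach space. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $X^*$ is separable;
\item[(ii)] a generic equivalent norm on $X$ has the UMIP;
\item[(iii)] some equivalent norm on $X$ has the UMIP;
\item[(iv)] some equivalent norm on $X$ has the MIP.
\end{enumerate}
\end{coro}

\begin{proof}
Theorem~\ref{thm:umip} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. The remaining implication is classical. For a norm with the MIP, the weak$^*$ denting points of $B_{X^*}$ are dense in $S_{X^*}$ \cite{GGS}. A countable $1$-norming subset of $B_{X^*}$, which we may take symmetric, meets every weak$^*$ slice. So its norm closure contains all these points, and therefore contains $S_{X^*}$.
\end{proof}

Without separability, the UMIP imposes no restriction at all on the subspaces of a space, even isometrically.

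\begin{thm}\label{thm:embedding}
Every Banach space is isometric to a $1$-complemented subspace of a Banach space with the UMIP.
\end{thm}

\begin{proof}
Let $E$ be a Banach space, let $\Gamma$ be an infinite set with $|\Gamma|\geq\dens E^*$, and put $X=E\oplus\ell_2(\Gamma)$. Let $\Norms_0$ be the set of norms $p\in\Norms(X)$ such that
\[
p(x,0)=\|x\|\leq p(x,h)\qquad\text{for all } x\in E,\ h\in\ell_2(\Gamma).
\]
This set is non-empty and closed, so it is a complete metric space. For each norm in $\Norms_0$, the subspace $E\times\{0\}$ is isometric to $E$ and $1$-complemented. The canonical basis of $\ell_2(\Gamma)$ provides a coding system for $(X^*,X)$ whose functionals $f_\gamma\in X$ vanish on $D=B_{E^*}\times\{0\}$.

Let $p\in\Norms_0$ and $0<\eps<1/4$. Then $D\subset B_{X^*}^p$, so Lemma~\ref{lem:approx}(a) gives a norm $q$ with $a_{X^*}(q)\leq5\eps$ and
\[
D\cup(1-\eps)B_{X^*}^p\subset B_{X^*}^q\subset B_{X^*}^p.
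\]
These inclusions imply that $d(p,q)\leq-\log(1-\eps)$ and that $\|x\|\leq q(x,h)\leq p(x,h)$ for all $(x,h)\in X$. In particular, $q\in\Norms_0$. Thus each of the sets $\Norms_0\cap\{a_{X^*}<1/n\}$ is dense in $\Norms_0$, and it is relatively open by Lemma~\ref{lem:usc}. By Baire's theorem some norm in $\Norms_0$ satisfies $a_{X^*}=0$. This norm has the UMIP by Proposition~\ref{prop:dual}.
\end{proof}

Our last result explains how these theorems fit with the usual correspondence between uniform properties and ultrapowers. The UMIP only controls the functionals in $(X^*)_\U$, and superreflexivity is exactly what is missing for the ultrapower to have the MIP.

\begin{thm}\label{thm:ultramip}
Let $\U$ be a countably incomplete ultrafilter on a set $I$. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $X_\U$ has the MIP;
\item[(ii)] $X_\U$ has the UMIP;
\item[(iii)] $X$ is superreflexive and has the UMIP.
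\end{enumerate}
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(ii). We have $(X_\U)^*=(X^*)_\U$. Given $t>0$, let $\delta$ correspond to $t$ in the definition of $a_{X^*}=0$. For $f=(f_i)_\U$ with $f_i\in S_{X^*}$, choose $x_i\in S_X$ such that the slice of $B_{X^*}$ of depth $\delta$ defined by $x_i$ lies within $t$ of $f_i$. Then the slice of $B_{(X^*)_\U}$ of depth $\delta$ defined by $(x_i)_\U$ lies within $t$ of $f$. So $X_\U$ has the UMIP by Proposition~\ref{prop:dual}.

(ii)$\Rightarrow$(i) is clear.

(i)$\Rightarrow$(iii). By \cite{GGS}, every norm neighbourhood of a norm-one functional on $X_\U$ contains a weak$^*$ slice of $B_{(X_\U)^*}$. Every such slice meets $(X^*)_\U$, because this subspace is $1$-norming. Since the subspace is also closed, $(X^*)_\U=(X_\U)^*$, and $X$ is superreflexive.

Suppose that $a_{X^*}>t>0$. For each $n\geq2$ there is then $f_n\in S_{X^*}$ such that every weak$^*$ slice of $B_{X^*}$ of depth $1/n$ contains a point at distance larger than $t$ from $f_n$. As $\U$ is countably incomplete, there is a map $n\colon I\to\{2,3,\dots\}$ with $\lim_\U n(i)=\infty$. Put $f=(f_{n(i)})_\U$.

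Take a weak$^*$ slice of $B_{(X_\U)^*}$ which lies within $t/2$ of $f$, say the one defined by $(x_i)_\U$ with $x_i\in S_X$. Choose $g_i\in B_{X^*}$ with $g_i(x_i)>1-1/n(i)$ and $\|g_i-f_{n(i)}\|>t$. Then $g=(g_i)_\U$ takes the value $1$ at $(x_i)_\U$, so it belongs to the slice. But $\|g-f\|\geq t$, a contradiction. Hence $a_{X^*}=0$, and $X$ has the UMIP.
\end{proof}

\begin{rema}
Theorem~\ref{thm:umip} gives the UMIP under the hypothesis used in \cite{JM} for the MIP, and Corollary~\ref{cor:separable} shows that the two properties have the same isomorphic content for separable spaces. We do not know whether every non-separable space with the MIP admits an equivalent norm with the UMIP.
\end{rema}

\end{document}
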